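# The Mpemba effect in spin glasses occurs at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a spin glass prepared in a hot bath can overtake a colder sample after both are quenched. We prove this Mpemba effect for the Edwards–Anderson model with continuous-time Metropolis dynamics, in the thermodynamic limit. It occurs in every dimension $d\ge2$, for $\pm J$ and Gaussian couplings, and for any two distinct preparation temperatures and any final temperature. For Gaussian couplings and a cold final bath at temperature $T$, equal preparation times suffice. The energy inversion then stays bounded away from zero as $T\to0$, outlives any prescribed Arrhenius time, and is permanent at $T=0$. For both coupling laws and every $T>0$, two-step preparations give direct and inverse effects of fixed relative size and arbitrarily long duration. In the Gaussian paramagnet that relative size is unbounded.

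**Significance.** The evidence for the Mpemba effect in short-range spin glasses has been numerical, and the effect has been proposed as a probe of the glass phase. We derive it from the microscopic dynamics, with no assumption about spin-glass order. It also occurs in samples that never leave the paramagnetic phase, so a crossing of cooling curves cannot by itself identify a glass.

---

Two samples of the same material are put in one cold bath, and the one that was hotter becomes the colder of the two. This is the Mpemba effect (ME) [1]. It is understood in finite Markov systems, kinetic theory and mean-field models [2–5]. Less is known for infinite lattices with short-range forces. Recent work treats the antiferromagnetic chain [6] and, through an ansatz tested by simulation, the square-lattice antiferromagnet [7]. The latter paper singles out the thermodynamic limit beyond one dimension as a central difficulty.

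For spin glasses, the reference result is due to Baity-Jesi et al. [8] (see also the review [9]). They observed crossing energy curves in the three-dimensional $\pm J$ model and explained them through the coherence length $\xi$, using the empirical laws

$$E-e_{\rm eq}\propto \xi^{-2.5},\qquad \xi\propto t^{1/z(T)}. \tag{1}$$

They also concluded that the effect is absent, or barely visible, in the paramagnetic phase.

Here we prove the effect, extend it to all temperatures, and bound its lifetime from below. Several ingredients have earlier sources. We use Holley's free-energy method [10], frozen clusters like those of Newman and Stein [11], and slow rare regions as in Randeria, Sethna and Palmer [12]. Prados and Brey derived the Kovacs memory effect from linear response for master equations [13]. Mpemba crossings are also known in linear models with delay [14] or several modes [15]. Our contribution is to establish the crossings in the infinite interacting spin glass.

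## Results

We consider the Edwards–Anderson model on $\mathbb Z^d$, $d\ge2$. Unless specified otherwise, the couplings may be either $\pm1$ or standard Gaussian. Each spin attempts Metropolis flips at rate one, which is the random-update counterpart of the sweeps in Ref. [8]. Energies are per spin, with the infinite-volume limit taken first. Definitions and proofs are in Materials and Methods.

A *standard preparation* $(T',w)$ is the one used in Ref. [8]: random spins evolve at temperature $T'$ for a time $w$. We call the resulting energy $e(T',w)$. At $t=0$, two samples A and B are put in a bath at $T=1/\beta$, where their energies are $E_A(t)$ and $E_B(t)$.

### The Mpemba effect at every temperature

**Theorem 1.** *For all finite temperatures $T_A>T_B>0$ and $T>0$, there are standard preparations $(T_A,w_A)$ and $(T_B,w_B)$, with $w_A>w_B$, and a time $t>0$ such that*

$$E_A(0)>E_B(0),\qquad E_A(t)<E_B(t).$$

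*Moreover, the two curves cross, in one order or the other, for pairs of preparations with $w_A+w_B$ arbitrarily large.*

This covers the triples $(1.3,1.2,0.7)$ and $(0.9,0.7,0.7)$ of Ref. [8], as well as triples far above the transition.

The theorem follows from a formula for the initial cooling rate. If a short preparation at $T'$ reaches the energy $e$, then

$$\dot E(0)=V_0+[2+M(T')]\,|e|+O(e^2), \tag{2}$$

where $V_0<0$ does not depend on $T'$, and $M$ is strictly decreasing. At equal energy, the sample from the hotter bath therefore cools faster. For the three-dimensional $\pm J$ model, with $x=e^{-4/T}$ and $y=e^{-4/T'}$,

$$M(T')=\frac{5x+4(1+y)x^2+(1+y+y^2)x^3}{10+5y+y^2}+\text{a term independent of }T'. \tag{3}$$

### Persistence at low temperatures

The crossings in Theorem 1 may be small and brief. In a cold bath we can control both size and duration. As in Fig. 3 of Ref. [8], sample B now ages at the final temperature.

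**Theorem 2.** *Take Gaussian couplings and any $b>0$. There are constants $\delta>0$ and $T_1>T_*>0$ with the following property. For each $0\le T\le T_*$, there are a temperature $T_A>T_1$ and a waiting time $w$ for which the standard preparations $(T_A,w)$ and $(T,w)$ satisfy*

$$E_A(0)=E_B(0)+\delta,\qquad E_A(t)\le E_B(t)-\delta\quad\text{for }1\le t\le e^{b/T}.$$

*At $T=0$ the inequality holds for all $t\ge1$.*

The hot sample holds a fixed amount of energy in unstable spins and sheds it in one unit of time. The cold sample holds its excess behind barriers.

The proof also applies arbitrarily close to the $\pm J$ model. If $|J|$ takes the two values $1$ and $1+\zeta$, with $0<\zeta\le1$, the theorem holds for every $b<2d\zeta$. For exactly $\pm J$ couplings, the $T=0$ statement holds provided a zero-temperature quench stays above the ground-state energy density. We have not proved that proviso. The obstacle is zero-energy flips, which also complicate the related problem of Ref. [16].

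### Slow aging is enough

The explanation in Ref. [8] assumes that a temperature jump leaves $\xi$ unchanged and that Eq. 1 is quickly restored afterwards. The next theorem needs no assumption about jumps.

Write $\Delta_{A,B}=E_{A,B}-e_{\rm eq}$, where $e_{\rm eq}$ is the equilibrium energy at $T$. We say there is an *inversion by a factor $m>1$ on $[t_0,t_1]$* if

$$\Delta_A(0)\ge m\,\Delta_B(0)>0,\qquad \Delta_A(t)\le \Delta_B(t)/m\ \text{ and }\ \Delta_B(t)>0\quad(t_0\le t\le t_1). \tag{4}$$

**Theorem 3.** *Fix $T>0$ and assume the following.*

*(i) The specific heat is finite and positive: equilibrium states at $\beta-\varepsilon$ have energy $e_{\rm eq}+C\varepsilon+o(\varepsilon)$ as $\varepsilon\downarrow0$, with $0<C<\infty$.*

*(ii) Aging is slow: $\Delta(w)=e(T,w)-e_{\rm eq}$ tends to zero from above, and $\Delta(w+t)/\Delta(w)\to1$ uniformly for bounded $t\ge0$.*

*Then there is $m>1$ such that, for every $t_1>1$, some standard preparations with $T_A>T_B=T$ give an inversion by the factor $m$ on $[1,t_1]$.*

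Condition (ii) holds for the power law implied by Eq. 1, whatever the exponents, and also for logarithmic aging. This is the only conditional theorem in the paper.

### The paramagnetic phase and the inverse effect

Both hypotheses can be dropped if the preparation has two steps. Start both samples in an equilibrium state at $T$, with energy $e_{\rm eq}$. Hold A at $T_A$ for one unit of time and B at $T_B$ for $n$ units. Return both to $T$ at $t=0$.

**Theorem 4.** *(a) For every $T>0$ and every equilibrium state at $T$, there is $m>1$ such that, for every $t_1>1$, some $T_A>T_B>T$ give an inversion by the factor $m$ on $[1,t_1]$, with $n=2$.*

*(b) For Gaussian couplings, at almost every $T$ where the Gibbs state is unique, $m$ can be arbitrarily large. Precisely, for each $m$ there are $n$ and $t_0$ such that, for every $t_1>t_0$, some $T_A>T_B>T$ give Eq. 4.*

*(c) Both statements hold for the inverse effect, with $T_A<T_B<T$ and $\Delta$ replaced by $-\Delta$.*

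The Gibbs state is unique for almost all couplings when $\mathbb E[1-e^{-2\beta|J|}]$ is below the bond-percolation threshold [17]. Part (b) therefore applies deep in the paramagnet. By Lemma 2 below and continuity, the equilibrium start can be replaced by a suitable long but finite aging at $T$.

## Discussion

The ME is a general property of Metropolis dynamics in the Edwards–Anderson model. It requires no phase transition, and even a long inversion by a large factor can occur in a paramagnet.

These results are compatible with the data of Ref. [8]. The energy differences in Theorem 4 are small in absolute terms, and they shrink as $m$ or $t_1$ grows. A diagnostic of glassiness would have to rest on the absolute size of a long-lived inversion. Even that indicates barriers rather than spin-glass order, since the proof of Theorem 2 uses only four-spin traps and applies in $d=2$.

We have not shown that $\xi$ alone fixes the order of the curves, and our constants are too crude for comparison with simulations. We also leave open whether two samples that both start in equilibrium, at $T_A$ and $T_B$, can cross.

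## Materials and Methods

### Model and observables

The Hamiltonian is $H=-\sum_{\langle x,y\rangle}\tau_{xy}$, where $\tau_{xy}=J_{xy}s_xs_y$, $s_x=\pm1$, and the couplings are independent and symmetric. A bond is *satisfied* if $\tau_{xy}>0$. Put $u_x=\sum_{y\sim x}\tau_{xy}$, so that flipping $s_x$ changes $H$ by $2u_x$.

Each site has a rate-one Poisson clock. When it rings, the spin flips with probability

$$c_x=c_\beta(u_x)=\min(1,e^{-2\beta u_x}).$$

At $T=0$ it flips exactly when $u_x\le0$.

Let $f^x$ be $f$ evaluated with $s_x$ flipped, and put $\nabla_xf=f^x-f$. The generator is $\mathcal L=\sum_xc_x\nabla_x$, and $P_t=e^{t\mathcal L}$. Brackets average over couplings and dynamics. With $h=-u_0/2$,

$$E=\langle h\rangle,\qquad \dot E=\langle\varphi(u_0)\rangle,\qquad \varphi(u)=2u\,c_\beta(u). \tag{5}$$

The ground-state energy density is $e_0$. An *equilibrium state* is a translation-invariant joint law $\nu$ of couplings and spins, with the prescribed coupling marginal, that obeys detailed balance:

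$$\nu(c_xf)=\nu(c_xf^x). \tag{6}$$

Equivalently, given the couplings it is a Gibbs state. It is reversible for $P_t$ [18].

### Locality and free energy

Fix the couplings. Let $v_r(f)$ be the largest change in $f$ caused by altering spins outside $[-r,r]^d$, and set $\|f\|_k=\sup|f|+\sup_r r^kv_r(f)$.

**Lemma 1.** *For $k\ge1$ and bounded times, $\|P_tf\|_k\le C\|f\|_k$ and $\|\mathcal Lf\|_k\le C\|f\|_{k+d}$, with constants independent of the couplings. The second bound also holds for the $\beta$-derivatives of $\mathcal L$, locally uniformly in $0<\beta<\infty$. For local $f$, the average $\langle f\rangle_t$ is real analytic in $t$.*

*Proof.* Influence travels only along paths of successively ringing clocks. The probability that a path of $r$ steps reaches a given site within time $t$ is at most $(2dt)^r/r!$. Hence

$$v_{2r+1}(P_tf)\le v_r(f)+2\sup|f|\,(2r+1)^d(2dt)^r/r!,$$

which gives the first bound.

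For the second, split the sum over $x$ at $|x|_\infty=r$:

$$v_r(\mathcal Lf)\le Cr^dv_r(f)+2\sum_{|x|_\infty\ge r}v_{|x|_\infty-1}(f).$$

The supremum of $|\mathcal Lf|$ is bounded by the same summation. The argument also applies to $\beta$-derivatives, because $\sup_u|\partial_\beta^jc_\beta(u)|\le C_j\beta^{-j}$.

Finally, each factor $c_x\nabla_x$ adds at most $2d$ sites to the support of a local function. Thus $\sup|\mathcal L^jf|\le C^jj!\sup|f|$. Since $P_t$ is a contraction, analyticity follows. ∎

The path bound also shows that averages on periodic lattices converge to the infinite-volume ones, and that they are continuous in $\beta\in[0,\infty)$. Our observables are bounded by local sums of $|J|$, so all these estimates can be averaged over the couplings.

**Lemma 2.** *In a bath at $T$, any preparation satisfies*

$$E(t')\le E(t)+T\ln2\qquad(t'\ge t). \tag{7}$$

*For $0<T<\infty$, we have $e(T,w)<0$ when $w>0$. Every sequence $w\to\infty$ has a subsequence along which the standard preparation converges to an equilibrium state, and*

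$$\limsup_{w\to\infty}e(T,w)\le e_0+T\ln2. \tag{8}$$

*Proof.* At $T=0$ the energy cannot increase. For $T>0$ we follow Ref. [10]. On a periodic lattice of $N$ sites with fixed couplings, let $p$ be the law of the spins and $S$ its entropy. Put $\Phi=\beta\sum_spH-S$ and $a_x=pc_x$. Then

$$-\dot\Phi=\frac12\sum_{x,s}(a_x-a_x^x)\ln\frac{a_x}{a_x^x}\ \ge\ \frac12\sum_x\Big(\sum_s|a_x-a_x^x|\Big)^2 .$$

The inequality uses $(a-a')\ln(a/a')\ge2(a-a')^2/(a+a')$, Cauchy–Schwarz and $\sum_sa_x\le1$. Since $\Phi$ decreases and $0\le S\le N\ln2$, Eq. 7 follows.

A random start has zero mean energy and maximal entropy. Integrate in time, average over the couplings and let $N\to\infty$. For every local $f$ with $|f|\le1$, this gives

$$\frac12\int_0^w\langle c_0\nabla_0f\rangle_t^2\,dt\le-\beta\,e(T,w)\le\beta|e_0|.$$

For $f=\tanh u_0$ the integrand is positive at $t=0$, so $e(T,w)<0$.

For any such $f$ the integrand is Lipschitz and integrable, so it tends to zero. Limit points exist because the spin space is compact and the coupling law is fixed, and they therefore satisfy Eq. 6. In a box $\Lambda$, a Boltzmann law has mean energy at most the minimum plus $T|\Lambda|\ln2$. Letting the box grow gives Eq. 8. ∎

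### Proof of Theorem 1

*Short preparations.* At the random start, the $\tau_{xy}$ are independent and distributed as $J$. For a preparation at $T'=1/\beta'$, put

$$g(u)=c_{\beta'}(-u)-c_{\beta'}(u)=\operatorname{sgn}(u)\,(1-e^{-2\beta'|u|}).$$

Changing $s_x\to-s_x$ in each term of the generator gives

$$\partial_w\langle f\rangle\big|_{w=0}=\sum_x\mathbb E[g(u_x)f].$$

Take $f=F(u_0)$. By the symmetry $\tau\to-\tau$, only the odd part of $F$ contributes. By independence, only $x=0$ and its neighbors contribute. Define $\Pi F(u)=\mathbb E[F(u_0)\mid u_y=u]$ for $y\sim0$. For odd $F$,

$$\partial_w\langle F(u_0)\rangle\big|_{w=0}=\mathbb E\big[g(u)\,(F+2d\,\Pi F)(u)\big].$$

We have $\Pi u=u/2d$. The odd part of $\varphi$ is $u+\psi(u)$, with $\psi(u)=ue^{-2\beta|u|}$. Therefore $\partial_we|_{w=0}=-\mathbb E[ug]$, and Eq. 2 holds with $V_0=\mathbb E\varphi(u)$ and

$$M(T')=\frac{\mathbb E[u\,g(u)\,\mu(|u|)]}{\mathbb E[u\,g(u)]},\qquad \mu(u)=e^{-2\beta u}+\frac{2d\,\Pi\psi(u)}{u}. \tag{9}$$

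*The function $\mu$ is strictly decreasing for $u>0$.* For $\pm J$ couplings, $\mathbb E[\psi(u_0)\mid\tau_{0y}]$ is an odd function of $\tau_{0y}=\pm1$, hence a multiple of it. The second term of $\mu$ is then constant.

For Gaussian couplings, $u_0$ given $u_y=u$ is normal with mean $u/2d$ and variance $\sigma^2=2d-1/(2d)$. The second term of $\mu$ is then the average of $e^{-2\beta v}$ over $v>0$ with weight

$$v\,e^{-v^2/2\sigma^2}\sinh\frac{uv}{2d\sigma^2}.$$

Raising $u$ multiplies this weight by an increasing function of $v$. An increasing and a decreasing function have negative covariance, so the average decreases.

*Comparison of the baths.* For $T_A>T_B$, the ratio $g_A(u)/g_B(u)$ is strictly increasing on $u>0$, because $z/(e^z-1)$ is strictly decreasing. For $d\ge2$, the variable $|u|$ takes at least two nonzero values. The same covariance argument therefore gives $M(T_A)<M(T_B)$. For $\pm J$ couplings in $d=3$, the values $|u|=2,4,6$ have probabilities $30/64$, $12/64$, $2/64$, and Eq. 9 becomes Eq. 3.

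Choose small waiting times that give equal energies. Then $w_A>w_B$, since $\mathbb E[ug_A]<\mathbb E[ug_B]$. By Eq. 2, $E_A(t)<E_B(t)$ for some small $t>0$. Shortening $w_A$ slightly preserves this inequality and makes $E_A(0)>E_B(0)$.

*Long preparations.* Let $Z$ be the set of pairs $(w_A,w_B)$ with equal energies. By Lemma 2, it meets the axes only at the origin, where a single arc starts.

Both energies are nonconstant and analytic. Near any other point of $Z$, analytic coordinates therefore reduce its equation to $X^j=\pm Y^k$. The real solutions form an isolated point, or one or two analytically parametrized arcs through the point.

Follow the arc from the origin, keeping to its parametrization at each intersection. It cannot end or repeat a segment, so it leaves every bounded set. Along it, $\dot E_A(0)-\dot E_B(0)$ is analytic in each local parameter. It is nonzero at small positive waiting times, so its zeros are isolated.

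Choose a distant point where both this difference and $\partial_we(T_B,w_B)$ are nonzero. One sample lies strictly below the other shortly after the quench. A small change of $w_B$ makes that sample the higher one at $t=0$. ∎

### Proof of Theorem 2

*Traps.* Call four consecutive sites $1,2,3,4$ on a lattice line a $(K,\theta)$-*trap*, where $K>4$ and $0<\theta\le1$, if:

- $J_{12},J_{34}\in[K,K+1]$ and $J_{23}\in[2,3]$;
- the other couplings touching these sites have total modulus at most $\theta$;
- $s_1=s_2=-s_3=-s_4$.

Whatever the other spins do, each trap spin has $u\ge K-4$ until one of the four flips. The trap is thus destroyed before time $w$ with probability at most $4we^{-2\beta(K-4)}$. Flipping spins 3 and 4 together lowers $H$ by at least 2.

Take $\theta=1$ and $2(K-4)=b+2$. Attach one candidate row to each point of $(5\mathbb Z)^d$, so that no bond joins two rows. At the random start, each row is a trap with some probability $q>0$. For small $T$, a trap survives until $e^{(b+1)/T}$ with probability at least $1/2$. Correcting all survivors cannot bring the energy below $e_0$. Hence, with $\eta=5^{-d}q$,

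$$e(T,w)\ge e_0+\eta\qquad\text{for }w\le e^{(b+1)/T}. \tag{10}$$

At $T=0$ this holds for all $w$. Set $T_1=\eta$. By Eq. 8, there is $w_1\ge1$ such that

$$e(T_1,w)<e_0+\eta\qquad\text{for }w\ge w_1. \tag{11}$$

*Fast energy loss.* Suppose a sample spent the last unit of time before the quench at a temperature at least $T_1$. Consider the following event.

- All couplings touching the origin or its neighbors have modulus in $[1,2]$.
- During that unit of time, each neighbor whose bond to the origin was satisfied rings exactly once and flips. The origin and its other neighbors do not ring.
- None of these $2d+1$ sites rings during $0\le t\le1$.

Each required flip is accepted with probability at least $e^{-8d/T_1}$. The event therefore has probability at least some $p>0$ depending only on $d$ and $T_1$. On it, $u_0\le-2d$ throughout $[0,1]$.

Put $\delta=dp$. We have $\varphi(u)=2u$ for $u\le0$, and $\varphi\le T/\mathrm e$ always. Eqs. 5 and 7 then give

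$$E(t)\le E(0)-4\delta+2T\qquad\text{for all }t\ge1. \tag{12}$$

This applies in particular to the random start, which is stationary at infinite temperature.

*A plateau for B.* Let $W=e^{b/T}$ and $k=\lceil|e_0|/\delta\rceil$. Choose $T_*<\min(T_1,\delta/3)$ so small that, for $0<T\le T_*$, Eq. 10 holds, $W\ge w_1$ and $k+1\le e^{1/T}$.

All energies lie in $[e_0,0]$. Hence some $w\in\{W,2W,\dots,kW\}$ satisfies $e(T,w)-e(T,w+W)\le\delta$. By Eq. 7,

$$E_B(t)=e(T,w+t)\ge e(T,w)-\delta-T\qquad(0\le t\le W). \tag{13}$$

At $T=0$ the energy decreases to a limit, so Eq. 13 holds for all $t$ once $w\ge w_1$ is large enough.

*Choice of the hot bath.* By Eqs. 10–12,

$$e(T_1,w)<e(T,w)+\delta<0=e(\infty,w).$$

Continuity gives a finite $T_A>T_1$ with $e(T_A,w)=e(T,w)+\delta$. Eqs. 12 and 13 then yield $E_B(t)-E_A(t)\ge2\delta-3T\ge\delta$ for $1\le t\le W$. ∎

The traps were used only to obtain Eq. 10, which explains the conditional statement for $\pm J$ couplings.

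For $|J|\in\{1,1+\zeta\}$, use the box $\{-1,0,1,2\}^d$ as the trap. Make the bonds leaving the box weak. Make the bonds leaving the central cube $\{0,1\}^d$ weak and unsatisfied, and all other internal bonds strong and satisfied. Every site has at least $d$ strong satisfied bonds and its other bonds are weak, so $u\ge d\zeta$. Flipping the central cube lowers the energy. For $b<2d\zeta$ and small $T$, the trap survives until $(k+1)W$ with probability at least $1/2$, which is all the proof needs.

### The energy response

Fix an equilibrium state $\nu$ at $0<\beta<\infty$. Let $f_y$ be the translate of $f$ by $y$, and define

$$Df=\sum_y\nabla_0f_y,\qquad (f,g)=\tfrac12\,\nu(c_0\,Df\,Dg),\qquad R(t)=(h,P_th).$$

The sums converge by Lemma 1, with no assumption on the decay of correlations in $\nu$. Note that $Dh=2u_0$.

**Lemma 3.** *Start from $\nu$ and use the inverse temperature $\beta+\varepsilon\chi(s)$, where $\chi$ is a fixed step function. Then*

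$$E(t)=\nu(h)-\varepsilon\int_0^tR(t-s)\chi(s)\,ds+O(\varepsilon^2). \tag{14}$$

*The error is uniform in $\nu$, in bounded $t$, and in $\beta$ on compact subsets of $(0,\infty)$. The function $R$ is positive and log-convex, and $(\ln R)''(0)>0$.*

*Proof.* We have $\partial_\beta c_x=-2\max(u_x,0)\,c_x$. Both $u_x$ and $\nabla_xf$ change sign when $s_x$ flips. Eq. 6 and translation invariance therefore give

$$\nu\big((\partial_\beta\mathcal L)f\big)=-\sum_x\nu(c_xu_x\nabla_xf)=-(h,f).$$

Apply Duhamel's formula twice. The first-order term is that of Eq. 14, since $\nu$ is stationary, and Lemma 1 bounds the remainder.

Eq. 6 also gives $(f,g)=-\sum_y\nu(f_y\,\mathcal Lg)$. Reversibility then implies

$$R(s+t)=(P_sh,P_th). \tag{15}$$

Hence $R\ge0$ and $R(s+t)^2\le R(2s)R(2t)$. Also $R(0)=2\nu(c_0u_0^2)>0$. If $R(t)$ vanished, so would every $R(t/2^j)$, contradicting continuity at zero. So $R$ is positive and log-convex.

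Next, $R'(0)=(h,\mathcal Lh)$ and $R''(0)=(\mathcal Lh,\mathcal Lh)$. By Cauchy–Schwarz, $(\ln R)''(0)>0$ unless $D\mathcal Lh$ is almost surely a constant multiple of $u_0$. Now

$$D\mathcal Lh=\varphi(-u_0)-\varphi(u_0)+\sum_{y\sim0}\big[\varphi(u_y-2\tau_{0y})-\varphi(u_y)\big].$$

Take two local configurations with all $|\tau|=1$ and $\tau_{0y}=1$. Let them differ in one other bond at $y$, so that $u_y=0$ in the first and $u_y=2$ in the second. They have the same $u_0$, and only the term indexed by $y$ changes, from $-4$ to $-4e^{-4\beta}$. Both configurations lie in the support of $\nu$, and the expression is continuous. So it is not a multiple of $u_0$. ∎

### Proof of Theorem 3

Consider equilibrium states at inverse temperatures near $\beta$. They are stationary, so the event used for Eq. 12 bounds $\nu(u_0\le-2d)$, and hence $R(0)$, uniformly from below. Lemma 1 bounds $|R'|$ uniformly on $[0,1]$. Since $R\ge0$, there is $\rho>0$ such that $\int_0^tR\ge\rho$ for all these states and all $t\ge1$. Fix $0<\kappa<1/4$ with $4\kappa C\le\rho$.

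For large $w_B$, define $\varepsilon$ by $C\varepsilon=(1+2\kappa)\Delta(w_B)$. Start A in a limit point of standard preparations at $\beta-\varepsilon$, which is an equilibrium state by Lemma 2. Apply Eq. 14 to the jump from $\beta-\varepsilon$ to $\beta$. As $w_B\to\infty$, uniformly for $1\le t\le t_1$,

$$\begin{aligned}
\Delta_A(0)&=(1+2\kappa+o(1))\,\Delta(w_B),\\
\Delta_A(t)&\le(1-4\kappa+o(1))\,C\varepsilon\le(1-2\kappa+o(1))\,\Delta(w_B),\\
\Delta_B(t)&=(1+o(1))\,\Delta(w_B).
\end{aligned}$$

For large $w_B$, Eq. 4 thus holds strictly with $m=1+\kappa$. By Lemma 1, it still holds when the limit point is replaced by a sufficiently close preparation with finite $w_A$. ∎

### Proof of Theorem 4

Put

$$I(t)=\int_t^{t+1}R(s)\,ds,\qquad Q_n(t)=\sum_{j=0}^{n-1}\frac{I(t+j)}{I(t)}.$$

By Hölder's inequality, $I$ is log-convex, so $Q_n$ is nondecreasing. Hold A at $\beta-a\varepsilon$ and B at $\beta-\varepsilon$. Eq. 14 gives

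$$\Delta_A(t)=\varepsilon aI(t)+O(\varepsilon^2),\qquad \Delta_B(t)=\varepsilon Q_n(t)I(t)+O(\varepsilon^2).$$

For $n\ge2$, choose $a=\sqrt{Q_n(0)Q_n(t_0)}>1$. For any $t_1$ and sufficiently small $\varepsilon>0$, Eq. 4 then holds whenever

$$1<m<\sqrt{Q_n(t_0)/Q_n(0)}. \tag{16}$$

Taking $\varepsilon<0$ reverses the signs, so part (c) follows along with parts (a) and (b).

*Part (a).* By Lemma 3, $R(s+1)^2\le R(s)R(s+2)$, strictly for $s$ near zero. Taking square roots, integrating over $[0,1]$ and using Cauchy–Schwarz gives $I(1)^2<I(0)I(2)$. This says $Q_2(1)>Q_2(0)$, as Eq. 16 requires.

*Part (b).* We show below that

$$\int_0^\infty R<\infty,\qquad R(2t)\ge e^{-C\ln^2t}\quad\text{for large }t, \tag{17}$$

where from now on $C$ denotes constants depending on $d$ and $\beta$.

The first bound makes $Q_n(0)$ bounded in $n$. Together, the two bounds force the slope of the convex function $\ln R$ to tend to zero. Hence $Q_n(t)\to n$ as $t\to\infty$, and the right side of Eq. 16 can be made arbitrarily large.

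For the first bound, let $R_L\ge0$ be the response in the Boltzmann state of a periodic lattice of side $L$. Its integral is

$$\int_0^\infty R_L=L^{-d}\,\mathbb E\operatorname{Var}(H)=:C_L(\beta).$$

This is minus the $\beta$-derivative of the mean energy, so $\int_0^\infty C_L\,d\beta\le d\,\mathbb E|J|$. By Fatou's lemma, $\liminf_LC_L(\beta)<\infty$ for almost every $\beta$. Where the Gibbs state is unique, Lemma 1 gives $R_L\to R$ pointwise. A second use of Fatou's lemma proves the bound.

For the second bound, let $G$ be the event that a fixed row is a $(K,\theta)$-trap, with

$$\theta=e^{-2\beta(K-4)}=t^{-2d-3}.$$

Given admissible couplings and all other spins, the required spin pattern has probability at least $e^{-8\beta}/16$. Therefore

$$\nu(G)\ge\theta^Ce^{-CK^2}\ge e^{-C\ln^2t},$$

and every coupling has second moment at most $CK^2$ conditionally on $G$.

For $s\in G$, let $s'$ be $s$ with spins 3 and 4 flipped. Evolve both with the same clocks and acceptance variables. Say that the coupling *fails* if, before time $t$, a row spin flips in either copy or the copies disagree outside the row. Before failure, acceptance probabilities outside the row differ only at neighbors of sites 3 and 4, and by at most $4\beta\theta$. The failure probability is thus at most $Ct^{-2d-2}$.

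Without failure, the copy started from $s$ has energy at least 2 above the other. In all cases, disagreements stay in the set reached from the row by successive rings. That set is independent of the couplings and initial spins. By the path bound in Lemma 1, its size has second moment at most $Ct^{2d}$. The energy difference therefore has $L^2$ norm at most $CKt^d$. By Cauchy–Schwarz, failure contributes at most $CK/t$ to its mean, which tends to zero.

Write $\Psi=\sum_yP_th_y$, a formal sum whose differences under finitely many flips converge. We have shown that, for large $t$,

$$\nu\big(\Psi(s)-\Psi(s')\mid G\big)\ge1.$$

This difference is a sum of two single-flip increments. The two flip rates and the Boltzmann ratio of the intermediate configuration lie between $e^{-CK}$ and $e^{CK}$. By Eq. 15, $\nu\big(c_x(\nabla_x\Psi)^2\big)=2R(2t)$ for every $x$. Consequently,

$$\nu(G)\le\nu\Big(\mathbf 1_G\,\big[\Psi(s)-\Psi(s')\big]^2\Big)\le e^{CK}R(2t).$$

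Since $K=O(\ln t)$, Eq. 17 follows. ∎
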